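\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Instanton Floer homology with monotone\\ Lagrangian boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cS{\mathcal S}\def\cV{\mathcal V}\def\cg{\mathfrak g}
\def\A{\mathbb A}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\rd{\mathrm d}\def\rG{\mathrm G}\def\p{\partial}\def\eps{\varepsilon}
\def\im{\mathrm{im}\,}\def\Ind{\mathrm{Ind}\,}\def\hol{\mathrm{hol}}
\def\la{\langle}\def\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\begin{document}
\maketitle

\section*{Contents}
1. Introduction\\
2. Monotonicity\\
3. Compactness\\
4. Transversality\\
5. Coherent orientations\\
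6. Floer homology\\
7. Examples\\
A. Bubbling at the boundary

\section{Introduction}

In this paper we construct instanton Floer homology for a $3$-manifold with boundary and any orientable monotone Lagrangian boundary condition, under the usual assumption on reducible flat connections. Salamon and Wehrheim \cite{SW} defined these groups for Lagrangians that are $2$-connected modulo based gauge transformations. We impose no condition on $\pi_1$ or $\pi_2$, and we include minimal Maslov number two, where a dimension count does not exclude bubbling. We also show that the result is false without monotonicity.

The theory for closed homology spheres is due to Floer \cite{F1}. For nontrivial $\mathrm{SO}(3)$-bundles, Lagrangian boundary conditions were introduced by Fukaya \cite{Fu}; see also \cite{DFL}. In that setting the moduli space of the surface is smooth and a different equation is used. For the trivial $\mathrm{SU}(2)$-bundle the analysis was developed by Wehrheim \cite{W1,W2}. Mrowka and Wehrheim \cite[Theorem~6.1]{MW} extended her bubbling results from handlebodies to Lagrangians with simply connected based quotient.

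Let $Y$ be a compact connected oriented $3$-manifold with boundary $\Sigma\ne\emptyset$, and put
$$
\rG=\mathrm{SU}(2),\qquad \la\xi,\eta\ra=-\mathrm{tr}(\xi\eta),\qquad
\omega(\alpha,\beta)=\int_\Sigma\la\alpha\wedge\beta\ra .
$$
Let $z\subset\Sigma$ contain one point of each component and let $\cG_z$ be the group of gauge transformations equal to $1$ on $z$. For $\cL\subset\cA(\Sigma)$ write $N=\cL/\cG_z(\Sigma)$. The hypotheses of \cite{SW} are these.

\smallskip\noindent{\bf (L1)} $\cL$ is a gauge invariant Lagrangian submanifold consisting of flat connections.

\smallskip\noindent{\bf (L2)} $N$ is compact and connected, and $\pi_1(N)=\pi_2(N)=0$.

\smallskip\noindent{\bf (L3)} $0\in\cL$. Up to gauge, the trivial connection $\theta$ is the only reducible flat connection in $\cA(Y,\cL)=\{A\mid A|_\Sigma\in\cL\}$, and it is nondegenerate.

\smallskip\noindent
A loop $B$ in $\cL$ has an area $a(B)=-\frac12\oint\omega(B,\dot B)$. It also has a Maslov index $\mu(B)$, the spectral flow of the Hessian of the Chern--Simons functional along an extension of $B$ to $Y$. We replace (L2) by the following condition.

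\smallskip\noindent{\bf (M)} $N$ is compact, connected and orientable, and $\cL$ is \emph{monotone}: $\mu=\frac2{\pi^2}a$ on $\pi_1(\cL)$.

\smallskip\noindent
Then $\mu(\pi_1(\cL))=m\Z$ with $m\in\{2,4,8\}$. Given a metric $g$ and a holonomy perturbation $h$, the Floer chain group is generated by the irreducible solutions of $F_A+X_h(A)=0$ in $\cA(Y,\cL)/\cG(Y)$. The operator $\p$ counts index one solutions of
\begin{equation}\label{eq:floer}
\p_sA+*\bigl(F_A+X_h(A)\bigr)=0,\qquad A(s)|_\Sigma\in\cL .
\end{equation}
Our main result, Theorems \ref{thm:d2} and \ref{thm:inv}, extends \cite[Theorems 11.1, 11.2]{SW} as follows.

\medskip\noindent{\it Assume (L1), (M), (L3). Take coefficients in $\Z/2$, or in $\Z$ if $N$ is given a spin structure. Then $\p\circ\p=0$ for every regular pair $(g,h)$. The homology $\mathrm{HF}(Y,\cL)$ is graded by $\Z/m$ and is independent of $(g,h)$ up to canonical isomorphism.}

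\begin{rmk}
Condition (M) holds whenever $N$ is compact, connected and orientable with $b_1(N)=0$ (Lemma \ref{le:mu}). In particular (L2) implies (M), and then we recover the groups of \cite{SW}. One-sided surfaces in homology projective spaces give examples that violate (L2). There are also examples with $m=2$.
\end{rmk}

\begin{rmk}
In symplectic Floer theory with minimal Maslov number two, $\p^2$ is a difference of two disc counts and need not vanish \cite{Oh}. Here $\p^2$ always vanishes, and the proof uses no description of the bubbles. For a generator $y$ of suitable parity we construct a path of perturbed equations with exactly one relevant solution of index $-1$. It runs from $\theta$ to $y$, and comparing the counts on its two sides gives $\p^2y=0$. Such solutions are the handle slides of Floer \cite{F2}. The counts of trajectories leaving $\theta$ are those of \cite{D,Fr}.
\end{rmk}

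\begin{rmk}
One might hope that only compactness of $N$ is needed. Theorem \ref{thm:counter} disproves this, even when $N$ is connected and spin and $m=8$. We do not treat monotone Lagrangians with nonorientable $N$, where $m=1$ and there is no grading. Nor do we claim integer coefficients when $N$ is not spin.
\end{rmk}

Section \ref{sec:mon} relates index and energy. Sections \ref{sec:cpt} and \ref{sec:tr} treat the moduli spaces and construct the solution of index $-1$. Section \ref{sec:or} derives orientations from a spin structure, and Section \ref{sec:hf} proves the main result. The examples and the counterexample are in Section \ref{sec:ex}. Appendix \ref{app} removes simple connectivity from the bubbling analysis.

\smallskip\noindent{\bf Notation.} We follow the conventions of \cite{SW} and the numbering of its arXiv version. A connection on $\R\times Y$ is written $\A=A+\Phi\,\rd s$. We identify $\rG$ and $\cg$ with the unit and the imaginary quaternions.

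\section{Monotonicity}\label{sec:mon}

In this section $\cL$ satisfies (L1) and (L3), and $N$ is compact and connected. The results of \cite{SW} on the Hessian, exponential decay, Fredholm theory, unique continuation and gluing need no more of (L2) than this. (The boundary inequality used for exponential decay is Lemma \ref{le:ineq}\,(i).)

A perturbation has the form $h(A)=\int_{\mathbb D}f(\zeta,\rho(\zeta,A))\,\rd^2\zeta$, where $\rho(\zeta,A)\in\rG^n$ is the holonomy along $n$ thickened loops in the interior of $Y$ \cite[Section 2]{SW}. We write $\rd h(A)\alpha=\int_Y\la X_h(A)\wedge\alpha\ra$. \emph{We always assume that $f$ vanishes near the commuting tuples.} Then $h$ vanishes near the reducible connections. So $\theta$ is the only reducible critical point, and it is nondegenerate. The Hessian
$$
\cH_A(\alpha,\varphi)=\bigl(*\rd_A\alpha+*\rd X_h(A)\alpha-\rd_A\varphi,\;-\rd_A^*\alpha\bigr)
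$$
with boundary conditions $*\alpha|_\Sigma=0$ and $\alpha|_\Sigma\in T_A\cL$ is self-adjoint with compact resolvent \cite[Proposition 3.1]{SW}.

\begin{lem}\label{le:mu}
{\bf (i)} $\mu$ depends only on $\cL$ and the oriented surface $\Sigma$. It changes sign with the orientation.

\noindent{\bf (ii)} $\mu$ takes the value $8$, and $\mu-\frac2{\pi^2}a$ descends to a class in $H^1(N;\R)$.

\noindent{\bf (iii)} The reduction of $\mu$ modulo $2$ is the pullback of $w_1(N)$.
\end{lem}

\begin{proof}
The extensions of a loop to $Y$ form a convex set, and one of them is supported in a collar. The spectral flow is the index of $\p_s+\cH_A$ on $S^1\times Y$. Outside the collar this operator agrees with that of the constant loop $0$, which has index zero. So the index is independent of $Y$ by excision. Reversing the orientation replaces the unperturbed Hessian by a conjugate of its negative. This proves (i).

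For loops of the form $u(s)^*0$, both $\mu$ and $\frac2{\pi^2}a$ equal $-8\deg u$ \cite[Remark 4.2, Theorem 4.3\,(ii)]{SW}. The proof there uses (L2) only to reduce to such loops. They generate the kernel of the surjection $\pi_1(\cL)\to\pi_1(N)$, which gives (ii). Assertion (iii) is proved in Section \ref{sec:or}, independently of Sections \ref{sec:cpt} and \ref{sec:tr}.
\end{proof}

Let $\A$ be a path in $\cA(Y,\cL)$ from a nondegenerate critical point $x$ to another, $y$. Let $\delta(\A)$ be its index in the sense of \cite{SW}, the expected dimension of the moduli space before division by translations. Put
$$
\iota(\A)=\delta(\A)+\dim H^0_x,\qquad
\kappa(\A)=-\frac12\int_{\R\times Y}\la F_\A\wedge F_\A\ra .
$$
Thus $\iota=\delta+3$ if $x=\theta$, and $\iota=\delta$ otherwise. Both $\iota$ and $\kappa$ are homotopy invariant and additive under catenation. On loops they equal $\mu$ and $a$, by \cite[Theorem 6.11]{SW} and Stokes' theorem. Define $m>0$ by $\mu(\pi_1(\cL))=m\Z$.

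\begin{prp}\label{prp:mon}
The indices of the paths from $x$ to $y$ form a coset of $m\Z$. If $\cL$ is monotone then $\iota-\frac2{\pi^2}\kappa$ depends only on $x$ and $y$, and it vanishes when $x=y$.
\end{prp}

\begin{proof}
Since $\cG(Y)$ is connected, we may assume that two such paths have the same limit connections. Then one is homotopic to the other followed by a loop in $\cA(Y,\cL)$, and every loop can occur.
\end{proof}

The degree $\mathrm{gr}(x)\in\Z/m$ is the index of a path from $x$ to $\theta$.

\section{Compactness}\label{sec:cpt}

In Sections \ref{sec:cpt}, \ref{sec:tr} and \ref{sec:hf} we assume (L1), (M), (L3). A \emph{trajectory} is a finite energy solution of \eqref{eq:floer}. We also need an equation that is not translation invariant.

Fix pairs $(g^\pm,h^\pm)$ with nondegenerate critical points and a number $T>1$. Choose a path $h_s$ of perturbations and a metric on $\R\times Y$ that is compatible with the boundary \cite[Definition 6.2]{SW}. They should equal $h^\pm$ and $\rd s^2+g^\pm$ for $\pm s\ge T-1$. Let $Y_0$ be the complement of a closed collar of $\Sigma$, so large that it contains the thickened loops of the $h_s$. Put
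$$
Z=(-T,T)\times Y_0,\qquad S=(-T-1,T+1)\times\mathrm{int}\,Y .
$$
We use Kronheimer's perturbations \cite[Section 3]{K}, multiplied by scalar cutoffs. A \emph{family of loops} is a smooth map $q:S^1\times U\to S$, with $U\subset Z$ a closed $4$-ball, such that $q(0,\cdot)$ is the inclusion and each $q(t,\cdot)$ is an embedding. Its holonomy is a map $\hol_q(\A):U\to\rG$. A \emph{trace function} is a smooth function of finitely many integrals $\int_U\psi\,\mathrm{tr}\,\hol_q(\A)$ with $\psi\in C_c^\infty(\mathrm{int}\,U)$. An \emph{elementary perturbation} is a map
$$
V(\A)=\phi(\A)\;\sigma\otimes\mathrm{Im}\,\hol_q(\A).
$$
Here $\sigma$ is a self-dual $2$-form supported in $\mathrm{int}\,U$, and $\phi$ is a trace function that vanishes on all connections that are reducible over $S$.

\begin{lem}\label{le:V}
{\bf (i)} An elementary perturbation is gauge equivariant and uniformly bounded in $L^\infty$. For $k\geq1$, $p>4$ it is a smooth map on $W^{k,p}$, bounded on bounded sets. If $\A_\nu\to\A$ locally uniformly off a finite subset of $S$, then $V(\A_\nu)\to V(\A)$ in $L^p$.

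\noindent{\bf (ii)} Trace functions separate gauge equivalence classes over $S$. If $\A$ is irreducible over $S$, the common kernel of their differentials is $\im\rd_\A$, and some nonnegative trace function equals $1$ near $\A$ and vanishes near the reducibles.

\noindent{\bf (iii)} If $\A$ is smooth and irreducible over $S$, then every smooth $\cg$-valued self-dual form with compact support in $Z$ is the value at $\A$ of a finite sum of elementary perturbations.
\end{lem}

\begin{proof}
Smoothness and boundedness follow from \cite[Lemma D.3]{SW}. Almost every loop of a family avoids a given finite set, so dominated convergence gives the rest of (i).

Every loop based in $Z$ belongs to a family, and an $\mathrm{SU}(2)$ representation is determined by its character. So trace functions separate classes. If $\A$ is irreducible, its holonomies at a point span the quaternions $\mathbb H$. Suppose the derivative of every trace in the direction $\alpha$ vanishes. Then $\hol_\gamma\mapsto\rd\hol_\gamma(\alpha)$ respects linear relations, because the trace form is nondegenerate. It therefore extends to a derivation of $\mathbb H$. This derivation is inner, so $\alpha\in\im\rd_\A$. For the cutoff take a function of $\int\psi\,(2-\mathrm{tr}\,\hol_q)$, with $q$ a family of commutators. This proves (ii). The imaginary parts of the holonomies span $\cg$ at each point, so (iii) follows with a partition of unity.
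\end{proof}

As in \cite{K}, let $\cV$ be a Banach space of series $\sum c_jV_j$ with norm $\sum C_j|c_j|$. The $V_j$ form a dense countable family of elementary perturbations, which may include any given countable family. The weights $C_j$ grow so fast that (i) holds on $\cV$. A \emph{solution} is a finite energy solution of
\begin{equation}\label{eq:cont}
\bigl(F_\A+X_{h_s}(A(s))\bigr)^++V(\A)=0,\qquad A(s)|_\Sigma\in\cL .
\end{equation}
The term $V$ changes the linearized operator by a compact operator. Proposition \ref{prp:mon} remains valid, and the trivial solution has $\iota=0$.

\begin{thm}\label{thm:cpt}
Let $\A_\nu$ be solutions with fixed limits and fixed index, for a convergent sequence $V_\nu$. A subsequence converges, modulo gauge and bubbling, to a chain consisting of one solution and finitely many nonconstant trajectories. The sum of $\iota$ over the chain equals $\iota(\A_\nu)$ if there is no bubbling, and is at most $\iota(\A_\nu)-m$ otherwise. The same holds for a sequence of trajectories, with a possibly empty chain of trajectories as limit.
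\end{thm}

\begin{proof}
A solution from $x$ to $y$ has energy
$$
\frac12\int|F_\A+X_{h_s}|^2
=\kappa(\A)+h^-(x)-h^+(y)+\int(\p_sh_s)(A(s))\,\rd s+\|V(\A)\|_{L^2}^2 .
$$
By Proposition \ref{prp:mon}, $\kappa(\A_\nu)$ is constant, so the energy is bounded. Near the boundary the equation is unperturbed, and Theorem \ref{thm:bubb} gives energy quantization and removal of singularities. In the interior these follow from Lemma \ref{le:V}\,(i), as in \cite[Section 3]{K} and \cite[Theorem D.4]{SW}. These are the inputs to the convergence argument of \cite[Theorem 7.2]{SW}. It produces a limit chain whose energy is the limiting energy if there is no bubbling, and is strictly smaller otherwise.

The last two terms of the energy identity pass to the limit by dominated convergence. Hence $\kappa$ is preserved in the first case and drops in the second. Now apply Proposition \ref{prp:mon} to the catenation of the chain.
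\end{proof}

If there is neither bubbling nor breaking, the sequence converges in the moduli space \cite[Theorem 7.5]{SW}.

\section{Transversality}\label{sec:tr}

Call $(g,h)$ \emph{regular} if all critical points are nondegenerate and the linearized operator is onto at every trajectory with distinct limits and $\delta\le2$. For a regular pair, a nonconstant trajectory from $x$ to $y$ satisfies
\begin{equation}\label{eq:low}
\delta\ge1\quad\text{if }x\ne y,\qquad\qquad \iota\ge m\ge2\quad\text{if }x=y .
\end{equation}
The second inequality is Proposition \ref{prp:mon} and needs no transversality.

\begin{thm}\label{thm:reg}
For every metric there are arbitrarily small regular perturbations. For a regular pair, a sequence of trajectories with distinct limits and $\delta\le2$ does not bubble. Modulo translation, a subsequence either converges or breaks into two trajectories of index one at an irreducible critical point.
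\end{thm}

\begin{proof}
Consider the limit chain. By Theorem \ref{thm:cpt} and \eqref{eq:low}, bubbling costs at least $2$, and so does any part of the chain that returns to its starting point. After such parts are deleted, a trajectory with distinct limits remains and contributes at least $1$. So neither occurs. An intermediate limit $\theta$ would give $\delta\ge5$. This proves the assertion about sequences.

For existence we use the proofs of \cite[Theorems 8.3, 8.4]{SW}. The functions added to $f$ there are supported near noncommuting tuples. So, once the loops are chosen, one can work with functions vanishing on a fixed small neighbourhood of the commuting tuples. The proof of Theorem 8.4 is an induction over the energy levels of the trajectories in question, of which there are finitely many by Proposition \ref{prp:mon}. Its only other use of (L2) is to show that a limit of these trajectories has no bubbles and, if broken, has regular pieces. The argument above shows this. In the presence of bubbling or breaking it uses \eqref{eq:low} only at lower energy, as the induction requires.
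\end{proof}

From now on $(g^\pm,h^\pm)$ are regular. A family of equations \eqref{eq:cont}, parametrized by a point ($k=0$) or a compact interval ($k=1$), is called \emph{regular} if the following holds.

\smallskip\noindent{\bf (R1)} The parametrized moduli spaces with at least one irreducible limit and $\delta+k\le1$ are cut out transversally.

\noindent{\bf (R2)} Every nontrivial solution from $\theta$ to $\theta$ has $\iota>0$.

\begin{lem}\label{le:generic}
Generic elements of $\cV$, and generic paths between regular elements, are regular. If the metric and $h_s$ are translation invariant, this remains true with $V$ replaced by $\phi_0V$ for a fixed trace function $\phi_0\ge0$.
\end{lem}

\begin{proof}
By unique continuation on the ends \cite[Proposition 8.6\,(i)]{SW}, two solutions that are gauge equivalent over $S$ are gauge equivalent, and a solution that is reducible over $S$ is reducible. A reducible solution runs from $\theta$ to $\theta$ and solves the unperturbed equation. Unless it is trivial, it has $\kappa>0$ and hence $\iota>0$.

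Let $\A$ be irreducible over $S$, and let $\eta$ annihilate the image of the linearization in $(\A,V)$. By Lemma \ref{le:V}\,(iii), $\eta$ vanishes on $Z$. So $\eta$ annihilates the image of $\rd V(\A)$, and it satisfies $\rd_\A^*\eta=0$ on $(-T,T)\times Y$. It vanishes there by Aronszajn's theorem, and then everywhere by \cite[Proposition 8.6\,(ii)]{SW}. The Sard--Smale theorem gives (R1). It also gives $\delta\ge-1$ for irreducible solutions from $\theta$ to $\theta$, and thus (R2).

For $\phi_0V$ this argument applies where $\phi_0>0$. Where $\phi_0$ vanishes, so does its differential. Such a solution is a trajectory with the same linearization. It satisfies (R1) and (R2) by regularity of $(g,h)$, \eqref{eq:low} and \cite[Theorem 3.13]{SW}.
\end{proof}

\begin{lem}\label{le:ends}
For a regular family, consider the solutions from $x$ to an irreducible $x'$. If $\delta+k=0$ they form a finite set. If $\delta+k=1$, every sequence has a subsequence that converges, or converges without bubbling to one of the following.

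\noindent{\bf (a)} A solution with $\delta=-k$ and a trajectory of index one, in either order, joined at an irreducible critical point.

\noindent{\bf (b)} The trivial solution followed by a trajectory of index one. This requires $x=\theta$ and $k=0$.
\end{lem}

\begin{proof}
In the limit chain each trajectory has $\iota\ge1$, and $\iota\ge4$ if it runs from $\theta$ to an irreducible. The solution has $\iota\ge-k$, and $\iota\ge3-k$ if it runs from $\theta$ to an irreducible. Bubbling costs at least $2$.

If $x$ is irreducible, the total is at most $1-k$. So $\theta$ does not occur, there is no bubbling, and there is at most one trajectory.

If $x=\theta$, the total is at most $4-k$. Let $u$ be the last piece that starts at $\theta$. Suppose $u$ is the solution. Any pieces before it would contribute at least $2$, so there are none, and at most one trajectory follows. Suppose $u$ is a trajectory and the solution comes later. Then these two already contribute $4-k$. Suppose finally that the solution comes earlier. By (R2) and the bounds above, the pieces before $u$ contribute a positive amount unless they consist of the trivial solution alone. This gives (b). In each case there is no room for bubbling, and breaking forces $\delta+k=1$.
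\end{proof}

The next proposition is the main step in the case $m=2$.

\begin{prp}\label{prp:slide}
Let $(g,h)$ be regular and let $y$ be an irreducible critical point. Suppose that some path from $\theta$ to $y$ has $\delta=-1$. Then, for suitable $T$ and $Y_0$ and the translation invariant data $(g,h)$, there is a regular family $V_\lambda$, $|\lambda|\le\eps$, with regular endpoints and the following properties.

\noindent{\bf (i)} The $V_\lambda$ have a common factor $\phi_0$, a trace function vanishing near the trivial connection.

\noindent{\bf (ii)} There is exactly one pair $(\lambda,[\A])$ in which $\A$ is a solution with $\delta=-1$ and irreducible positive limit. This solution runs from $\theta$ to $y$.
\end{prp}

\begin{proof}
{\bf Step 1.} {\it Some connection $\A_0$ from $\theta$ to $y$ with $\delta=-1$ solves \eqref{eq:cont} for a finite sum $V_0$ of elementary perturbations.}

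Take a smooth path $\A_1$ of index $-1$ that is constant on the ends. Consider the map $\mathcal F(\A)=(F_\A+X_h(A))^+$ on the Coulomb slice through $\A_1$ in the weighted $W^{1,p}$ manifold of \cite[Section 6]{SW}. It takes values in a weighted $L^p$ space and its derivative at $\A_1$ is Fredholm. Smooth forms with compact support in $\R\times\mathrm{int}\,Y$ are dense in the target. So a finite dimensional space $E$ of them complements the image of the derivative.

The map $(\A,e)\mapsto\mathcal F(\A)-e$ is then a submersion at $(\A_1,0)$. Its image contains an open set, and hence one of these compactly supported forms. Thus there is an $\A_0$ near $\A_1$ for which $\eta=\mathcal F(\A_0)$ is smooth with compact support in the interior. By elliptic regularity $\A_0$ is smooth in the interior. By \cite[Theorem A]{W1} it is gauge equivalent to a smooth connection near the boundary. It is irreducible because $y$ is. For large $T$ and $Y_0$, Lemma \ref{le:V}\,(iii) gives $V_0$ with $V_0(\A_0)=-\eta$.

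\smallskip\noindent{\bf Step 2.} {\it We may assume that the linearized equation at $\A_0$ has a one-dimensional cokernel.}

Let $K$ be its kernel modulo infinitesimal gauge transformations, including those that tend to a constant at $-\infty$. The cokernel has dimension $\dim K+1$. Suppose $\alpha$ represents a nonzero element of $K$. Then $\alpha$ is not of the form $\rd_{\A_0}\xi$, since exponential decay would force $\xi$ to converge to parallel sections at both ends. After enlarging $T$, Lemma \ref{le:V} gives a trace function $\phi$ with $\phi(\A_0)=0$ and $\rd\phi(\A_0)\alpha=1$. It also gives a finite sum $V'$ such that $V'(\A_0)$ is not in the image of the linearization. Replacing $V_0$ by $V_0+\phi V'$ keeps $\A_0$ a solution and replaces $K$ by $K\cap\ker\rd\phi(\A_0)$. Repeat until $K=0$.

\smallskip\noindent{\bf Step 3.} {\it We construct the family.}

Choose a trace function $\phi_0\ge0$ equal to $1$ near $\A_0$ and vanishing near the reducibles. Let $\cV_0\subset\cV$ be the analogous Banach space built from elementary perturbations whose scalar factor vanishes near $\A_0$. For $W\in\cV_0$ the perturbation $\phi_0(V_0+W)$ has the solution $\A_0$, with unchanged linearization. Any other solution is inequivalent to $\A_0$ over $S$. By Lemma \ref{le:V}\,(ii), the proof of Lemma \ref{le:generic} applies to it with $\cV_0$ in place of $\cV$. So for generic $W$ the only failure of regularity is at $[\A_0]$.

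Choose $V'$ such that $V'(\A_0)$ spans the cokernel, and put
$$
V_\lambda=\phi_0\,(V_0+W+\lambda V'+\lambda^2W_\lambda),\qquad|\lambda|\le1 .
$$
This family is regular at $\lambda=0$ by construction, and elsewhere for a generic path $W_\lambda$ in $\cV$. By Lemma \ref{le:ends} there are finitely many pairs as in (ii), and $(0,[\A_0])$ is the only one with $\lambda=0$. Choose $\eps$ so small that there is no other with $|\lambda|\le\eps$. By Sard's theorem we can also arrange that $V_{\pm\eps}$ are regular.
\end{proof}

\section{Coherent orientations}\label{sec:or}

The hypotheses in this section are those of Section \ref{sec:mon}. The following theorem is the analogue of the orientation theorem for spin Lagrangians \cite[Chapter 8]{FOOO}.

\begin{thm}\label{thm:or}
A spin structure on $N$ determines orientations of the determinant lines of \eqref{eq:floer} and \eqref{eq:cont} for all paths with irreducible positive limit, up to changing the signs of the generators. They are continuous, gauge invariant, compatible with gluing, and canonical on constant paths.
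\end{thm}

Let $\cB=\cA(Y,\cL)/\cG_z(Y)$ and let $\pi:\cB\to N$ be restriction. Forgetting that the Hessians are self-adjoint, we obtain a real index bundle $\Ind\cH$ over $\cB$.

\begin{lem}\label{le:ind}
$\Ind\cH$ is the sum of $\pi^*TN$ and a virtual bundle with a distinguished spin structure.
\end{lem}

\begin{proof}
We may take $h=0$. For a trivial Euclidean bundle $E\to Y$ with a metric connection $\nabla$ define
$$
P_\nabla(\alpha,\varphi,\xi)=\bigl(*\rd_\nabla\alpha-\rd_\nabla\varphi,\;-\rd_\nabla^*\alpha,\;*\alpha|_\Sigma,\;\alpha|_\Sigma-\rd_\nabla\xi\bigr).
$$
Here $(\alpha,\varphi)$ is of class $W^{1,2}$ on $Y$, $\xi\in W^{3/2,2}(\Sigma,E)$, and the last two components lie in $W^{1/2,2}$. Changing $\nabla$ is a compact perturbation.

Let $E=\cg$, $\nabla=\nabla_A$ and $B=A|_\Sigma\in\cL$. If we replace $\rd_B\xi$ by a free variable in the closure of $T_B\cL$, we get an operator with the same index bundle as $\cH_A$, because the trace map is onto. The map $\rd_B$ embeds the sections vanishing on $z$ into $T_B\cL$ with quotient $T_{[B]}N$. These sections have a trivial quotient in the space of all sections. Hence $P_\nabla$ is Fredholm for $E=\cg$, and so for every $E$, and
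$$
\Ind\cH=\pi^*TN+\Ind P
$$
up to trivial summands. The family $P$ is pulled back from $\cA(Y)/\cG_z(Y)$. This space is simply connected because $\cG_z(Y)$ is connected. So it suffices to show that $w_2(\Ind P)$ vanishes there.

A map to this space from a finite $2$-complex $K$ gives an $\mathrm{SU}(2)$-bundle $\mathbb E$ over $K\times Y$. Since $Y$ has boundary, $K\times Y$ is homotopy equivalent to a complex of dimension at most four. So $\mathbb E$ is pulled back from $S^4$. The group $\widetilde{KO}(S^4)$ is detected by $p_1$, and $p_1(\mathrm{ad}\,\mathbb E)=-4c_2=2p_1(\mathbb E_\R)$. Thus $\mathrm{ad}\,\mathbb E$ is stably isomorphic to $\mathbb E_\R\oplus\mathbb E_\R$. It follows that $\Ind P$ is stably twice a complex virtual bundle, so $w_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:or} and Lemma \ref{le:mu}\,(iii)]
Near $\theta$ add the term $\mathrm{diag}(\eps,-\eps)$ to $\cH$, using a cutoff function. This makes $\cH_\theta$ invertible and accounts for the weight on an incoming end \cite[Remark 6.10]{SW}. For such an end the determinant line orients a principal $\mathrm{SO}(3)$-bundle over the moduli space, and hence the moduli space.

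\smallskip\noindent{\bf Step 1.} {\it Orientations of determinant lines are pulled back from $\mathrm U/\mathrm O$.}

By Kuiper's theorem the Hessians act on a fixed real Hilbert space $H$. Let $\Lambda$ be the space of Lagrangian subspaces of $H\oplus H$ whose orthogonal projection differs from that onto $0\oplus H$ by a compact operator. It is homotopy equivalent to $\mathrm U/\mathrm O$ \cite{Pa}, so $\pi_1=\Z$ and $\pi_2=\Z/2$. The index bundle $\tau$ of the projection to $0\oplus H$ is the stable tautological bundle. Thus $w_1(\tau)$ is the Maslov class modulo $2$, and $w_2(\tau)$ is nonzero on $\pi_2$ because $\pi_2(\mathrm U)=0$.

The graphs of the Hessians define a map $\cB\to\Lambda$, which is continuous by \cite[Theorem E.2]{SW}. It pulls $\tau$ back to $\Ind\cH$, and the Maslov class back to the spectral flow up to sign. With Lemma \ref{le:ind} this proves Lemma \ref{le:mu}\,(iii).

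An element $\lambda\in\Lambda$ has finite dimensional eigenspaces $\{v\mid(v,ev)\in\lambda\}$, which are nonzero for a discrete set of $e\in\R$. Let $\gamma$ be a path in $\Lambda$ whose endpoints do not have eigenvalue $0$. Subdivide it at points $s_0<\dots<s_n$. Choose $e_i$ that is not an eigenvalue on $[s_{i-1},s_i]$, with $e_1=e_n=0$. Let $E_i$ be the sum of the eigenspaces at $s_i$ between $e_i$ and $e_{i+1}$. Let $\mathrm{Or}(\gamma)$ be the set of orientations of the virtual space $\sum\mathrm{sign}(e_i-e_{i+1})E_i$. Changing one $e_i$ adds the two ends of a continuous family of spectral subspaces, with opposite signs. So $\mathrm{Or}$ is a well defined double cover of the path space, with an associative product under catenation.

For a path of Hessians, $\mathrm{Or}(\gamma)$ is the set of orientations of $\det(\p_s+\cH)$. Indeed, deform the path to the catenation of the invertible paths $\cH-e_i$ with the segments $\cH(s_i)-e$, where $e$ runs from $e_i$ to $e_{i+1}$. An invertible path is canonically oriented by contracting it. On a segment the operator is diagonal, with kernel or cokernel $E_i$. Linear gluing gives the identification, and it is compatible with catenation.

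\smallskip\noindent{\bf Step 2.} {\it Loops based at $\theta$ have continuous multiplicative orientations.}

Let $\Lambda'\to\Lambda$ be the pullback of $B\mathrm{Spin}\to B\mathrm O$ under $\tau$. It is connected, with $\pi_1\cong\Z$ and $\pi_2=0$. By Lemma \ref{le:ind}, a spin structure on $N$ lifts $\cB\to\Lambda$ to $\Lambda'$. The components of the based loop space of $\Lambda'$ are simply connected, so $\mathrm{Or}$ is trivial over them. The components of its total space form an extension of $\Z$ by $\Z/2$. Fix a splitting of this extension once and for all, and pull it back to $\cB$.

\smallskip\noindent{\bf Step 3.} {\it We orient all paths.}

We follow the scheme of \cite{FH}. For an irreducible critical point $x$, let $\mathcal P_x$ be a component of the space of paths in $\cB$ from $[0]$ to the orbit of $x$. The orbit has fundamental group $\Z/2$. Its generator lifts to a loop in $\mathcal P_x$, obtained by acting on a path with constant gauge transformations running from $1$ to $-1$. This loop preserves orientations because $-1$ acts trivially on $\cg$. Together with Step 2 this shows that $\mathrm{Or}$ is trivial over $\mathcal P_x$. It also shows that paths in $\mathcal P_x$ with the same endpoint are homotopic with fixed ends.

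Choose a section of $\mathrm{Or}$ over each $\mathcal P_x$. For $x=\theta$ use the constant path. Give reversed paths the inverse orientation. Complete a path $\gamma$ from $x$ to $y$ to a based loop $c_x\gamma c_y^{-1}$ with $c_x\in\mathcal P_x$ and $c_y\in\mathcal P_y$. Orient $\gamma$ so that the product is the orientation of Step 2. The result is continuous, multiplicative, and canonical on constant paths. It is gauge invariant because the gauge group is connected \cite[Remark 10.2]{SW}. Metrics and perturbations vary in contractible spaces, so including them as parameters gives the orientations for \eqref{eq:cont}.
\end{proof}

\section{Floer homology}\label{sec:hf}

Assume (L1), (M), (L3). Let $R=\Z/2$, or let $R=\Z$ and fix a spin structure on $N$. For a regular pair $(g,h)$ let $\mathrm{CF}$ be the free $R$-module on the finite set of irreducible critical points, graded by $\mathrm{gr}$. By Theorem \ref{thm:reg} and \eqref{eq:low} there are finitely many trajectories of index one between generators, up to translation. Counting them defines $\p:\mathrm{CF}\to\mathrm{CF}$ of degree $-1$.

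\begin{thm}\label{thm:d2}
$\p\circ\p=0$.
\end{thm}

Write $\mathrm{HF}(Y,\cL;g,h)$ for the homology of $(\mathrm{CF},\p)$.

\begin{thm}\label{thm:inv}
For any two regular pairs there is a degree preserving isomorphism
$$
\Phi^{\beta\alpha}:\mathrm{HF}(Y,\cL;g^\alpha,h^\alpha)\to\mathrm{HF}(Y,\cL;g^\beta,h^\beta).
$$
These satisfy $\Phi^{\gamma\beta}\Phi^{\beta\alpha}=\Phi^{\gamma\alpha}$ and $\Phi^{\alpha\alpha}=\mathrm{Id}$.
\end{thm}

As in \cite[Section 11]{SW}, we apply the gluing theorem \cite[Theorem 9.1]{SW} also to solutions of \eqref{eq:cont} and to one-parameter families. We glue only at irreducible critical points. The term $V$ does not involve the neck, and an outer end with limit $\theta$ carries the usual weight. Thus every configuration in Lemma \ref{le:ends}\,(a) is the limit of exactly one end.

\begin{proof}[Proof of Theorem \ref{thm:d2}]
For $x\ne x'$, Theorem \ref{thm:reg} and gluing identify $\la\p^2x,x'\ra$ with the count of the ends of a $1$-manifold, which is zero. Hence
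$$
\p^2x=c_x\,x,\qquad c_x\in R .
$$
If $m>2$, the grading gives $c_x=0$. Assume $m=2$. Call a generator $y$ \emph{odd} if the paths from $\theta$ to $y$ have odd index $\delta$. We first show that $\p^2y=0$ for odd $y$.

By Proposition \ref{prp:mon} some path from $\theta$ to $y$ has index $-1$. Let $V_\lambda$ be the family of Proposition \ref{prp:slide}. Counting solutions of index zero for $V_{\pm\eps}$ between irreducibles defines maps $\Phi^\pm:\mathrm{CF}\to\mathrm{CF}$. Counting those from $\theta$ to an irreducible defines elements $e^\pm\in\mathrm{CF}$. Let $d\in\mathrm{CF}$ count the trajectories of index one from $\theta$ to an irreducible. We apply Lemma \ref{le:ends} to three kinds of $1$-manifolds.

First take the parametrized solutions of index zero between irreducibles. There is no solution of index $-1$ between irreducibles, so these spaces are compact. Hence
\begin{equation}\label{eq:1}
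\Phi^+=\Phi^- .
\end{equation}
Next take the parametrized solutions of index zero from $\theta$ to an irreducible. Their ends consist of the unique solution of index $-1$, followed by a trajectory leaving $y$. Hence
\begin{equation}\label{eq:2}
e^+-e^-=\pm\p y .
\end{equation}
Finally take the solutions of index one from $\theta$ to an irreducible, for $V_\eps$ or for $V_{-\eps}$. The ends of type (a) are counted by $\p e^\pm$ and $\Phi^\pm d$. Far out on an end of type (b), the factor $\phi_0$ vanishes. So such an end consists of the translates of a trajectory leaving $\theta$. Conversely, every trajectory counted by $d$ is a solution once it is translated far enough towards $+\infty$. Hence
\begin{equation}\label{eq:3}
\p e^\pm=\sigma\,\Phi^\pm d+\sigma' d ,
\end{equation}
with the same signs $\sigma,\sigma'$ in both cases. By \eqref{eq:1} and \eqref{eq:3} we have $\p e^+=\p e^-$, and \eqref{eq:2} gives $\p^2y=0$.

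If $x$ is not odd, then $\p x$ is a combination of odd generators. So $c_x\p x=\p^2(\p x)=0$. Either $c_x=0$ or $\p x=0$, and in both cases $\p^2x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Choose a regular equation \eqref{eq:cont} between the two pairs, by Lemma \ref{le:generic}. Let $\Phi$ count its solutions of index zero between irreducibles. It preserves the degree because the trivial solution has $\iota=0$. Lemma \ref{le:ends} with $k=0$ shows that $\Phi$ is a chain map. Any two choices are joined by a regular family, using \cite[Lemma 6.5]{SW} for the metrics. Lemma \ref{le:ends} with $k=1$ then gives a chain homotopy. (Both lemmas hold, with the same proofs, when the metric and $h_s$ vary with the parameter.)

For the composition rule, join two regular equations by a long neck. A limit of solutions of index zero contains two solutions and possibly some trajectories. Every piece has $\iota\ge0$, trajectories have $\iota\ge1$, and pieces from $\theta$ to an irreducible have $\iota\ge3$. So there is no bubbling, and the limit consists of two solutions of index zero joined at an irreducible. Gluing gives $\Phi^{\gamma\beta}\Phi^{\beta\alpha}=\Phi^{\gamma\alpha}$. The translation invariant equation with $V=0$ is regular, and its solutions of index zero between irreducibles are constant. Hence $\Phi^{\alpha\alpha}=\mathrm{Id}$, and all the maps are isomorphisms.
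\end{proof}

\begin{rmk}
Under (L2), the index determines the homotopy class of a path between given critical points, modulo gauge \cite[Theorem 4.3\,(i)]{SW}. After changing signs of generators, two systems of coherent orientations therefore differ at most by the sign of $\p$ in one degree. So our groups agree with those of \cite{SW}.
\end{rmk}

\section{Examples}\label{sec:ex}

By \cite[Section 2]{SW}, the Lagrangians satisfying (L1) correspond to the conjugation invariant isotropic submanifolds $N$ of dimension $\frac32b_1(\Sigma)$ in the representation space of $\Sigma$.

\subsection*{One-sided surfaces}

Let $M$ be a closed oriented $3$-manifold with $H_1(M;\Z)=\Z/2$. Let $F\subset M$ be a connected surface representing the nonzero class in $H_2(M;\Z/2)$. Since the linking form is nondegenerate, $F$ is one-sided with odd Euler characteristic. After adding a handle if necessary, $\pi_1(F)=\la x_1,\dots,x_k\mid x_1^2\cdots x_k^2\ra$ with $k\ge3$ odd. The representation spaces of such surfaces are studied in \cite{HL,Ba}. Let $Y$ be the exterior of $F$, so that $\Sigma\to F$ is the orientation cover.

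\begin{prp}
The gauge orbits of the pullbacks of flat connections on $F$ form a Lagrangian satisfying (L1), (M), (L3). The manifold $N$ is spin and not simply connected.
\end{prp}

\begin{proof}
For a representation $\rho$ of $\pi_1(F)$, no nonzero $\xi\in\cg$ is negated by all $\mathrm{Ad}\rho(x_i)$. Otherwise $\rho(x_i)^2=-1$ for all $i$, contrary to $k$ being odd. By duality $H^2(F;\mathrm{ad}\rho)=0$. So $\tilde N=\mathrm{Hom}(\pi_1(F),\rG)$ is a regular level set in $\rG^k$, of dimension $3(k-1)$. It is connected by \cite{HL}.

If $\rho$ and $\rho'$ agree on $\pi_1(\Sigma)$, then $c=\rho'(x_i)\rho(x_i)^{-1}$ is independent of $i$ and $\rho(x_i)c\rho(x_i)^{-1}=c^{-1}$. Hence $c=\pm1$. The linearization of this argument shows that restriction to $\pi_1(\Sigma)$ is an immersion. Thus $N=\tilde N/\pm1$ is embedded and is not simply connected. It is spin because it is a regular level set in the Lie group $\rG^k/\pm1$.

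The deck transformation reverses the orientation of $\Sigma$ and fixes pulled back connections. So $N$ is isotropic, and $a$ and $\mu$ vanish on pulled back loops by Lemma \ref{le:mu}\,(i). These loops give a subgroup of index two in $\pi_1(N)$, so $\cL$ is monotone.

A flat connection in $\cA(Y,\cL)$ extends to $M$. So does a parallel section, since $H^0(\Sigma;\mathrm{ad}\rho)=H^0(F;\mathrm{ad}\rho)$ by the first paragraph. A reducible flat connection on $M$ is central and restricts to $\theta$ on $Y$. Finally, $\theta$ is nondegenerate because $H^1(M;\R)=0$.
\end{proof}

\subsection*{Surgery}

For the remaining examples we compute $\mu$ on small loops. Let $A\in\cA(Y,\cL)$ and $B=A|_\Sigma$. For a Lagrangian subspace $\lambda\subset H^1_B(\Sigma)$, let $\cH_{A,\lambda}$ be the Hessian with $T_B\cL$ replaced by $\lambda\oplus\im\rd_B$.

\begin{lem}\label{le:maslov}
The spectral flow of $\cH_{A,\lambda(t)}$ along a loop is the Maslov index of $\lambda(t)$ with respect to $-\omega$.
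\end{lem}

\begin{proof}
Let $D$ be the symmetric operator with boundary space $\im\rd_B$. Its adjoint has boundary space $\ker\rd_B$. The quotient of the two domains is $H^1_B$, and Green's formula induces $\omega$ on it. Choose $e\in\R$ that is not an eigenvalue of $D$. Then $\ker(D^*-e)$ maps isomorphically to a Lagrangian subspace $\lambda_0\subset H^1_B$, and $\ker(\cH_{A,\lambda}-e)\cong\lambda\cap\lambda_0$. By Green's formula the crossing form is $-\omega(\alpha,\dot\alpha)$ for $\alpha(t)\in\lambda(t)$. This is the crossing form of the Maslov index \cite{RS}.
\end{proof}

Suppose that a loop in a Lagrangian is scaled towards $B$ in a local slice, together with the Lagrangian near it. The boundary conditions converge to $\lambda(t)\oplus\im\rd_B$, where $\lambda(t)$ are the tangent planes in the slice. Spectral flow is locally constant, so Lemma \ref{le:maslov} computes $\mu$ at small scale. We use complex coordinates compatible with $-\omega$. Then counterclockwise loops have $a>0$.

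We use Lagrangian surgery \cite{Po} and its version for clean intersections \cite{MaW}. It replaces $\R^c\cup i\R^c\subset\C^c$ by the neck $\{\gamma(t)v\mid v\in S^{c-1}\}$. Here $\gamma$ comes in along the positive real axis and turns, within one quadrant, onto the positive or the negative imaginary axis. The phase of the tangent plane is $\arg\gamma'+(c-1)\arg\gamma$. Across the neck it changes by
\begin{equation}\label{eq:neck}
\pm(c-2)\pi/2 ,
\end{equation}
and we may choose the sign. The Maslov index of a loop is its total change of phase divided by $\pi$.

\begin{prp}
There is a pair $(Y,\cL)$ satisfying (L1), (M), (L3) with $N$ spin and $m=2$.
\end{prp}

\begin{proof}
Let $Y$ be the exterior of a three-component link in $S^3$ with zero linking numbers. The moduli space of each boundary torus is the pillowcase $(\R/2\pi\Z)^2/\pm1$, of area $4\pi^2$. Its coordinates $(x,y)$ are the holonomy angles of meridian and longitude. An embedded arc $c$ joining two corners, straight near its ends and missing the other corners, gives a Lagrangian $N_c\cong S^3$.

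Let $l$ be the edge $x=0$ and $t$ the edge $y=\pi$. Let $b$ be an arc from $(\pi,0)$ to $(\pi,\pi)$ that meets $l$ orthogonally in exactly two points and cuts out a bigon containing no corner. Put
$$
N_0=N_l\times N_l\times N_l,\qquad N_1=N_b\times N_t\times N_t .
$$
They intersect in two orbits, both $2$-spheres. In a slice at either orbit they are $\R^7$ and $i\R^7$ in $H^1_B=\C\oplus\cg_\C\oplus\cg_\C$. The neck is invariant under the stabilizer. It consists of flat connections, because the real and imaginary parts of each $\cg_\C$-component are proportional. So surgery at both orbits gives a compact connected $N$ satisfying (L1). It is obtained by gluing two $2$-connected pieces along two copies of $S^2\times S^6$. Hence $\pi_1(N)=\Z$ and $H^2(N;\Z/2)=0$.

A generator of $\pi_1(N)$ runs counterclockwise around the bigon. Along the two sides the phase changes by $\pi$ in total. Choose both signs in \eqref{eq:neck} positive. If the bigon is small, Lemma \ref{le:maslov} gives $\mu=1+\frac52+\frac52=6$. Now enlarge the bigon by moving $b$ away from the necks. This does not change $\mu$, and the area can be made close to $4\pi^2$. Stop when the loop has $a=3\pi^2$. By Lemma \ref{le:mu}, $\cL$ is then monotone with $m=2$, and $N$ is orientable and therefore spin.

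A reducible flat connection on $Y$ has $y=0$ on all three tori. So its boundary value avoids $N_1$ and the necks. If it lies in $N_0$, the connection extends to $S^3$ and is trivial. Near $0$, $\cL$ is the Lagrangian of the three solid tori, so $\theta$ is nondegenerate \cite[Lemma 2.1]{SW}.
\end{proof}

\subsection*{Monotonicity cannot be dropped}

\begin{thm}\label{thm:counter}
There is a pair $(Y,\cL)$ satisfying (L1) and (L3), with $N$ compact, connected and spin and with $m=8$, for which the following holds. There are two perturbations with nondegenerate critical points whose $\Z/8$-graded chain groups have nonisomorphic homology, for all differentials of degree $-1$ and over every nonzero ring.
\end{thm}

\begin{proof}
{\bf Step 1.} {\it There is a connected spin Lagrangian $K\subset\C^{33}$ with Maslov class divisible by $8$, equal to $\R^{33}$ near $0$ and outside a compact set, with $K\cap i\R^{33}=\{0\}$. Along some path in $K$ from $0$ to infinity, the phase changes by $2\pi$.}

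Let $\gamma:[0,\infty)\to\C$ be an immersed curve with $\gamma(t)=t$ for small and for large $t$, and with $\mathrm{Re}\,\gamma>0$ for $t>0$. Let it make one counterclockwise curl, with a single orthogonal double point. The immersed Lagrangian $\{\gamma(t)v\mid v\in S^{32}\}$ has a real valued phase, equal to $0$ near the origin and to $2\pi$ at infinity. It meets itself cleanly along a sphere $S^{32}$, where the phases of the two sheets differ by $3\pi/2$.

Perturb the second sheet by the differential of a small multiple of $|u|^2$, for $(u,v)\in S^{32}\subset\R^{23}\times\R^{10}$, cut off in the normal direction. The sheets now meet cleanly along $S^9$ and $S^{22}$, with trivial normal bundles. Near each of these spheres $C$ they are modelled on $C\times\R^c$ and $C\times i\R^c$ in $T^*C\times\C^c$ \cite{Pz}. If the Hessian of $|u|^2$ along $C$ has $n_+$ positive and $n_-$ negative eigenvalues, then $c=1+n_++n_-$. In the model the phases differ by $(3+n_+-n_-)\pi/2$. By \eqref{eq:neck}, surgery along $C$ creates a loop of Maslov index $1+n_+$ or $2-n_-$, at our choice.

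Along $S^9$ we have $n_+=23$ and choose index $24$. Along $S^{22}$ we have $n_-=10$ and choose index $-8$. Let $K$ be the result. It is obtained from a $2$-connected manifold by two self-gluings along $2$-connected boundary components. So the two loops generate $\pi_1(K)$, and $H^2(K;\Z/2)=0$. The Maslov class is even, so $K$ is orientable and spin.

\smallskip\noindent{\bf Step 2.} {\it We construct $\cL$.}

Take a Heegaard splitting $Y\cup_\Sigma H$ of the Poincar\'e sphere of genus $12$. The smooth part of the moduli space of $\Sigma$ has dimension $66$. In it the Lagrangians of $H$ and $Y$ meet transversally in two points $q_1,q_2$. These are the boundary values of the two irreducible flat connections $A_1,A_2$. Let $d_1,d_2\in\Z/8$ be their degrees for $\cL_H$.

Choose a Darboux chart at $q_1$ in which the two Lagrangians are $\R^{33}$ and $i\R^{33}$. Define $\cL$ by replacing $\R^{33}$ with $\eps K$ or with its complex conjugate. For small $\eps$, Lemma \ref{le:maslov} gives $m=8$. On the based quotient we have replaced $\mathrm{SO}(3)\times\R^{33}$ by $\mathrm{SO}(3)\times K$, so the spin structure extends. The flat connections in $\cA(Y,\cL)$ are still $\theta,A_1,A_2$, and all are nondegenerate. In particular (L3) holds.

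The degree of $A_2$ is still $d_2$. A path from $A_1$ to $\theta$ must now pass through the curl, so by Lemma \ref{le:maslov} the degree of $A_1$ is $d_1'=d_1\pm2$. Conjugating $K$ reverses the sign. The two possibilities differ by $4$, so we can arrange that $d_1'-d_2\notin\{0,\pm1\}$. Then for $h=0$ every differential vanishes, and the homology is nonzero in the degree $d_1'\notin\{d_1,d_2\}$.

\smallskip\noindent{\bf Step 3.} {\it For small $\eps$ there is a perturbation whose generators have degrees $d_1$ and $d_2$.}

Choose a $\rd_{A_1}$-closed, non-exact $1$-form $\beta$ on $Y$. As in the proof of \cite[Theorem 8.3]{SW}, there is a perturbation $h$ with $\rd h(A_1)\beta\ne0$. For $\cL_H$ and small $t$, the critical points of $th$ are $\theta,A_1(t),A_2(t)$. They are nondegenerate and their degrees do not depend on $t$. The derivative $\alpha=\dot A_1(0)$ satisfies $\rd_{A_1}\alpha=-X_h(A_1)$. Hence $\omega(\alpha,\beta)=-\rd h(A_1)\beta\ne0$, and $\alpha|_\Sigma$ is not exact.

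So we can fix a small $t\ne0$ for which no critical point has boundary value $q_1$. Then no solution of $F_A+X_{th}(A)=0$ on $Y$ has boundary value $q_1$. By Uhlenbeck compactness, the boundary values of these solutions form a closed set. For small $\eps$ the modified region misses this set, and also misses fixed paths from $A_1(t)$ and $A_2(t)$ to $\theta$. Thus $th$ has the same graded chain group for $\cL$ as for $\cL_H$. This group vanishes in degree $d_1'$.
\end{proof}

\appendix
\section{Bubbling at the boundary}\label{app}

In this appendix $\cL$ satisfies (L1) and $N$ is compact and connected. Let $D_r$ be the half disc of radius $r$ in $\{(s,t)\mid t\ge0\}$. We consider anti-self-dual connections on $D_{r_0}\times\Sigma$, for a metric $\rd s^2+\rd t^2+g_{s,t}$, whose restrictions to the boundary slices lie in $\cL$.

\begin{thm}\label{thm:bubb}
Assume that $\Pi=a(\pi_1(\cL))$ is discrete, as it is when $\cL$ is monotone.

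\noindent{\bf (i)} There is an $\hbar>0$ such that, if the curvature of a sequence is unbounded in every neighbourhood of $\{0\}\times\Sigma$, then for a subsequence energy at least $\hbar$ concentrates at that slice.

\noindent{\bf (ii)} A connection of this kind on $(D_{r_0}\setminus\{0\})\times\Sigma$ with finite energy extends smoothly over $\{0\}\times\Sigma$ after a gauge transformation.
\end{thm}

This is due to Wehrheim \cite{W2} for handlebodies and to Mrowka and Wehrheim \cite{MW} for simply connected $N$. We follow their strategy. The two inequalities on which it rests have short proofs for $\mathrm{SU}(2)$, which we include because they involve no assumption on $\pi_1(N)$. Unmarked norms are $L^2$-norms on $\Sigma$.

\begin{lem}\label{le:ineq}
There are constants $C$ and $\eps>0$ such that the following holds.

\noindent{\bf (i)} Every smooth path $B$ in $\cL$ satisfies $|\omega(\dot B,\ddot B)|\le C\|\dot B\|^3$.

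\noindent{\bf (ii)} If $B_0,B_1\in\cL$ and $\|B_1-B_0\|<\eps$, then some path in $\cL$ from $B_0$ to $B_1$, closed up by the straight segment, has $|a|\le C\|B_1-B_0\|^2$.
\end{lem}

\begin{proof}
Fix $B_*\in\cL$ and write $D=\rd_{B_*}$. Let $\cS$ be a small neighbourhood of $B_*$ in $\cL\cap(B_*+\ker D^*)$, invariant under the stabilizer. By the local slice theorem it is a finite dimensional manifold of smooth connections. By compactness and gauge invariance we may assume that $B(0)$ and $B_0$ lie in a smaller neighbourhood of $B_*$ in $\cS$.

We prove (i) at $s=0$. Write $\dot B=\rd_B\xi+\beta$ with $\xi\perp\ker D$ and $\beta\in T_B\cS$. Since $D\xi\perp\beta$, we have $\|\xi\|_{W^{1,2}}+\|\beta\|\le C\|\dot B\|$. The number $\omega(\dot B,\ddot B)$ depends only on $\dot B$, because $\cL$ is Lagrangian. So we may take $B(s)=\exp(s\xi)^*B'(s)$, where $B'$ is a path in $\cS$ with $\dot B'=\beta$ and $\|\ddot B'\|\le C\|\beta\|^2$. Then
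$$
\ddot B=[\rd_B\xi+2\beta,\xi]+\ddot B' .
$$
The embedding $W^{1,2}\subset L^4$ controls every term of $\omega(\dot B,\ddot B)$ except $\int\la\xi,[\rd\xi\wedge\rd\xi]\ra$. This is a multiple of the volume enclosed by $\xi:\Sigma\to\cg\cong\R^3$. By the isoperimetric inequality it is at most $C\|\rd\xi\|^3$.

We prove (ii). For small $\eps$ we can write $B_1=u^*B'$ with $B'\in\cS$. Indeed, consider a sequence of pairs with distance tending to zero. By compactness of $N$, a subsequence of the $B_1$ converges smoothly after gauge transformations, and these transformations are bounded in $W^{1,2}$. A weak limit identifies the limit connection with the limit of the $B_0$. So the orbit of $B_1$ eventually meets $\cS$.

Write $B_0=B_*+\beta_0$ and $B'=B_*+\beta_1$. Decompose the quaternion valued function $u$ as $k+v$ with $Dk=0$ and $v\perp\ker D$. As $\|Du\|$ is small, $|k|\ge\frac12$. Acting on $B'$ by $k/|k|$, we may assume that $k$ is real and positive. Then
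$$
u(B_1-B_0)=Dv+k(\beta_1-\beta_0)+(\beta_1v-v\beta_0).
$$
The first two terms are orthogonal, and the third is small compared with $\|Dv\|$. Since also $|1-k|\le|v|$, we obtain
\begin{equation}\label{eq:slice}
\|u-1\|_{W^{1,2}}+\|B'-B_0\|\le C\|B_1-B_0\| .
\end{equation}
Join $B_0$ to $B'$ in $\cS$ by a path of length at most $C\|B_1-B_0\|$. Continue along $B^t=u_t^*B'$, where $u_t$ runs from $1$ to $u$. The area of a loop is bounded by the square of its length, so it remains to estimate the area between $B^t$ and its chord. Put $\vartheta_t=\rd u_t\,u_t^{-1}$. Using $F_{B'}=0$, integration by parts gives
\begin{align*}
\int_0^1\omega(B^t-B',\p_tB^t)\,\rd t
&=\frac12\int_0^1\!\!\int_\Sigma\la[\vartheta_t\wedge\vartheta_t],\dot u_tu_t^{-1}\ra\,\rd t\\
&\quad-\omega\bigl(B',\;\rd u\,\bar u+\bar u\,\rd u+\bar uB'u\bigr).
\end{align*}
The last term is a quadratic polynomial in $u-1$. Its constant part vanishes, and so does its linear part because $B'$ is flat. So it is bounded by $C\|u-1\|_{W^{1,2}}^2$. The first term is a multiple of the volume swept out by $u_t$ in $S^3$. The choice of the homotopy changes this volume by any multiple of $\mathrm{vol}(S^3)$. By the isoperimetric inequality in $S^3$ we can make it at most $C\|\rd u\|^2$. Now (ii) follows from \eqref{eq:slice}.
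\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubb}]
As noted in \cite[Section 6]{MW}, the proof of \cite[Theorem 1.2]{W2} uses the handlebody only to bound the normal derivative in \cite[Lemma 2.3]{W2}. That bound is Lemma \ref{le:ineq}\,(i). This proves (i).

For (ii) let $E(r)$ be the energy on $D_r\times\Sigma$. The same bound gives the mean value estimate of \cite[Section 5]{W2}: in polar coordinates, for small $r$,
\begin{equation}\label{eq:mean}
\|F_\A(r,\varphi)\|^2\le Cr^{-2}E(2r).
\end{equation}
Choose a gauge without $\rd\varphi$-component. The half circle of radius $r$ then gives an arc in $\cA(\Sigma)$ with ends in $\cL$, whose length satisfies $\ell(r)^2\le CrE'(r)$. By \eqref{eq:mean}, $\ell(r)\to0$ as $r\to0$. By Lemma \ref{le:ineq}\,(ii) the arc can be closed up in $\cL$ to a loop whose area satisfies $|a(r)|\le C\ell(r)^2$.

The boundary values are flat, so with suitable orientations Stokes' theorem gives
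$$
E(r)-E(r')\equiv a(r)-a(r')\pmod\Pi .
$$
Let $r'\to0$. Since $\Pi$ is discrete, $E(r)=a(r)$ for small $r$. Hence $E(r)\le CrE'(r)$, and so $E(r)\le Cr^{2\beta}$ for some $\beta>0$. By \eqref{eq:mean} and the interior mean value inequality,
$$
\|F_\A\|\le Cr^{\beta-1},\qquad|F_\A|\le Ct^{-1}r^{\beta-1}.
$$
Thus $F_\A\in L^p$ for some $p>2$.

The translates $\A(s,t+\frac1\nu)$ are smooth near $\{0\}\times\Sigma$, with curvature bounded in $L^p$. By Uhlenbeck's theorem \cite{U}, a subsequence converges weakly in $W^{1,p}$ after gauge transformations. The limit is gauge equivalent to $\A$ away from the slice, so it solves the boundary value problem. By \cite[Theorem A]{W1} it is gauge equivalent to a smooth connection.
\end{proof}

\end{document}
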